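\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{mydef}{Definition}
\newtheorem{exa}{Example}

\title{The converse of the representer theorem: a short proof through the optimal value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A linear representer theorem guarantees that a regularization problem on a Hilbert space has a solution in the span of the data. By a theorem of Dinuzzo and Sch\"olkopf, a lower semicontinuous regularizer provides this guarantee exactly when it is a nondecreasing function of the norm. We give a short proof that varies the data vector and follows the optimal value of the problem. It rests on a one-line inequality and on the limit $(1+i\theta/n)^n\to e^{i\theta}$, and it needs no preliminary study of the geometry of the regularizer. The original proof relies on an unstated property of the error term. We use a weaker one, which follows from lower semicontinuity, and we show that the theorem is false if no such property is assumed.
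\end{abstract}

\section{Introduction}

Regularization methods estimate an element of a real Hilbert space $\mathcal{H}$ from finitely many linear measurements. Writing each measurement as the inner product with its \emph{representer} $w_j\in\mathcal{H}$, one minimizes a functional
\begin{equation}\label{eq:J}
J(w)=f(\langle w,w_1\rangle,\ldots,\langle w,w_\ell\rangle)+\Omega(w).
\end{equation}
Both the \emph{error term} $f$ and the \emph{regularizer} $\Omega$ have values in $\mathbb{R}\cup\{+\infty\}$, so either of them may encode a constraint.

\begin{exa}[Kernel methods]
If $\mathcal{H}$ has a reproducing kernel $K$ and $w_j=K(x_j,\cdot)$, the measurements are the values $w(x_j)$. With $\Omega(w)=\|w\|^2$, the square loss gives kernel ridge regression and the hinge loss gives the support vector machine.
\end{exa}

We consider families of functionals that share one regularizer, while the error term and the representers may vary.

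\begin{mydef}
A family $\mathcal{F}$ of functionals (\ref{eq:J}) admits a \emph{linear representer theorem} if each of its members attains its minimum over $\mathcal{H}$ at a point of $\mathrm{span}\{w_1,\ldots,w_\ell\}$.
\end{mydef}

Results of this kind go back to \cite{KW71}. Provided that minimizers exist, a sufficient condition \cite{SHS01} is
\begin{equation}\label{eq:radial}
\Omega(w)=h(\|w\|)\quad\text{for some nondecreasing } h:\mathbb{R}\to\mathbb{R}\cup\{+\infty\}.
\end{equation}
Argyriou, Micchelli and Pontil \cite{AMP09} proved that (\ref{eq:radial}) is necessary when $\Omega$ is differentiable, and Dinuzzo and Sch\"olkopf \cite{DS12} did so when $\Omega$ is lower semicontinuous. Later work treats interpolation with arbitrary regularizers \cite{YCSS13}, more general subspaces of solutions \cite{AD14}, and Banach spaces \cite{S18}. The necessity proofs in \cite{AMP09,DS12,YCSS13,S18} all pass through the inequality
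\begin{equation}\label{eq:orth}
\Omega(x+y)\ge\Omega(x)\qquad\text{whenever }\langle x,y\rangle=0,
\end{equation}
and then describe the functions that satisfy it, a class already studied by Gudder and Strawther \cite{GS75}. Without differentiability, the description is obtained by proving monotonicity along rays and building a polygonal path of orthogonal steps from one ray to another. A further appeal to semicontinuity compares points of equal norm.

In this note, we prove the main theorem of \cite{DS12} directly, without establishing (\ref{eq:orth}) or describing its solutions. Two ideas are borrowed. Testing with the data vector $x/\|x\|^2$ while the weight of the error term tends to infinity comes from \cite{AMP09}. Producing a rotation from many small orthogonal steps, and a dilation from two, is done in \cite{DS12}; see also \cite{YCSS13,S18}. Our contribution is to apply the steps to the data vector. They then need not end on a prescribed ray, and a single limit both refines the steps and enforces the data constraint.

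\section{A monotonicity property of the optimal value}

This section concerns the problems with a single measurement and their optimal values:
\begin{equation}\label{eq:Jp}
J_p^\gamma(w)=\gamma f(\langle w,p\rangle)+\Omega(w),\qquad V_\gamma(p)=\inf_{w\in\mathcal{H}}J_p^\gamma(w),
\end{equation}
where $p\in\mathcal{H}$ and $\gamma>0$. We identify a two-dimensional subspace $E\subseteq\mathcal{H}$ with $\mathbb{C}$ by choosing an orthonormal basis. The norm becomes the modulus, and $ip$ is orthogonal to $p$. Spans are always real.

\begin{lem}\label{lem}
Suppose that every $J_p^\gamma$ has a minimizer in $\mathrm{span}\{p\}$. If $\zeta$ is a finite product of numbers of the form $1+it$ with $t\in\mathbb{R}$, then
\[
V_\gamma(\zeta p)\le V_\gamma(p),\qquad\forall p\in E,\quad\forall\gamma>0.
\]
\end{lem}

\begin{proof}
It is enough to treat one factor $\zeta=1+it$. A minimizer $w\in\mathrm{span}\{p\}$ of $J_p^\gamma$ is orthogonal to $ip$, so $V_\gamma(\zeta p)\le J_{\zeta p}^\gamma(w)=J_p^\gamma(w)=V_\gamma(p)$.
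\end{proof}

\section{Representer theorem: a direct proof of the characterization}

We now turn to Theorem 2 of \cite{DS12}, in which the function $f$ of (\ref{eq:Jp}) has $z=1$ as its only minimizer. The proof given there infers $z_n\to1$ from $f(z_n)\to f(1)$, which uniqueness of the minimizer does not justify. We require this implication for bounded sequences only:
\begin{equation}\label{eq:reg}
(z_n)\text{ bounded and } f(z_n)\to f(1)\quad\Longrightarrow\quad z_n\to1.
\end{equation}
This is automatic if $f$ is lower semicontinuous, since every cluster point $z$ of the sequence then satisfies $f(z)\le f(1)$. Example \ref{exa:counter} below shows that the theorem is false if (\ref{eq:reg}) is omitted.

\begin{thm}\label{thm}
Let $\dim\mathcal{H}\ge2$, and let $\mathcal{F}$ be a family of functionals (\ref{eq:J}) with regularizer $\Omega$, each of which has a minimizer.
\begin{enumerate}
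\item Condition (\ref{eq:radial}) implies that $\mathcal{F}$ admits a linear representer theorem.
\item Let $\Omega$ be lower semicontinuous, and let $\mathcal{F}$ contain $J_p^\gamma$ for all $p\in\mathcal{H}$ and $\gamma>0$, where $f:\mathbb{R}\to\mathbb{R}\cup\{+\infty\}$ has the unique minimizer $1$ and satisfies (\ref{eq:reg}). If $\mathcal{F}$ admits a linear representer theorem, then (\ref{eq:radial}) holds.
\end{enumerate}
\end{thm}

\begin{proof}
The first part is the classical argument \cite{SHS01}. Projecting a minimizer orthogonally onto the span of the representers preserves the measurements and does not increase the norm, so it gives another minimizer.

For the second part, subtract a constant from $f$ so that $f(1)=0$. Condition (\ref{eq:radial}) says that $\Omega(x)\le\Omega(y)$ whenever $\|x\|\le\|y\|$. In proving this we may assume that $\Omega(y)<+\infty$, and also that $x\ne0$, because $\Omega(0)\le\liminf_n\Omega(y/n)$. Work in a plane $E\cong\mathbb{C}$ containing $x$ and $y$, and write $v^*=v/\|v\|^2$ for $v\neq0$, so that $\langle v,v^*\rangle=1$ and $v^{**}=v$.

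Since $\|x^*\|\ge\|y^*\|$, we have $x^*=e^{i\theta}(1+is)\,y^*$ for some real $\theta$ and $s$. Thus
\[
p_n:=\Bigl(1+\frac{i\theta}{n}\Bigr)^{n}(1+is)\,y^*\longrightarrow x^*.
\]
By hypothesis, $J_{p_n}^n$ has a minimizer $u_n=\lambda_np_n^*$ with $\lambda_n\in\mathbb{R}$. Lemma \ref{lem} gives
\begin{equation}\label{eq:key}
nf(\lambda_n)+\Omega(u_n)=V_n(p_n)\le V_n(y^*)\le J_{y^*}^n(y)=\Omega(y).
\end{equation}

We have $|\lambda_n|<4$. Otherwise $\lambda_n$ would equal $(1+it)(1-it)$ or $(1+i)^4(1+it)(1-it)$ for some real $t$, since $(1+i)^4=-4$. Lemma \ref{lem} would give $V_n(p_n)\le V_n(p_n/\lambda_n)\le J_{p_n/\lambda_n}^n(u_n)=\Omega(u_n)$, which contradicts (\ref{eq:key}) because $f(\lambda_n)>0$.

Hence the $u_n$ lie in a compact subset of $E$, on which the lower semicontinuous function $\Omega$ is bounded below. Now (\ref{eq:key}) forces $f(\lambda_n)\to0$, so $\lambda_n\to1$ by (\ref{eq:reg}), and $u_n\to x$. Since $f\ge0$, we conclude from (\ref{eq:key}) that
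\[
\Omega(x)\le\liminf_{n\to\infty}\Omega(u_n)\le\Omega(y).\qedhere
\]
\end{proof}

The paragraph that bounds $\lambda_n$ is needed only for error terms that the argument of \cite{DS12} does not reach, such as $f(z)=(z-1)^2/(1+z^4)$. That argument uses (\ref{eq:reg}) for all sequences, together with the bound $\Omega\ge\Omega(0)$, which is the representer theorem for $p=0$ when $f(0)$ is finite. If these two facts are granted, the paragraph can be deleted, and the conclusion is read off from (\ref{eq:key}).

The theorem applies to the usual losses, and it also contains the other theorem of \cite{DS12}.

\begin{itemize}
\item For regression, take $f(z)=L(1-z)$, where $L$ is any lower semicontinuous loss whose only minimizer is $0$. For the hinge loss, the two-point data set used in \cite{DS12} gives $f(z)=\max\{0,1-z\}+\max\{0,1+z/2\}$, which is continuous and has the unique minimizer $1$.

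\item Let $\Omega$ be lower semicontinuous and satisfy (\ref{eq:orth}). Take $f(1)=0$ and $f=+\infty$ elsewhere. For $p\ne0$, the constraint $\langle w,p\rangle=1$ means that $w-p^*$ is orthogonal to $p^*$, so $p^*$ minimizes $J_p^\gamma$. The functional $J_0^\gamma$ is identically $+\infty$ and is minimized at the origin. Theorem \ref{thm} therefore yields (\ref{eq:radial}). The reverse implication is immediate from $\|x+y\|\ge\|x\|$, and we recover the equivalence of (\ref{eq:radial}) and (\ref{eq:orth}), which is Theorem 1 of \cite{DS12}.
\end{itemize}

Finally, we show that uniqueness of the minimizer of $f$ is not enough by itself.

\begin{exa}[Condition (\ref{eq:reg}) cannot be omitted]\label{exa:counter}
Fix a unit vector $v$, and set
\[
\Omega(w)=\|w\|^2+\max\{0,\langle w,v\rangle\},\qquad
f(z)=\begin{cases}(1-2|z|)^2,&|z|<1/2,\\ 0,&z=1,\\ 1,&\text{otherwise.}\end{cases}
\]
The only minimizer of $f$ is $1$. The regularizer is continuous, and it violates (\ref{eq:radial}) because $\Omega(v)\ne\Omega(-v)$. Nevertheless, every $J_p^\gamma$ has a minimizer in $\mathrm{span}\{p\}$.

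For $p=0$ (and for $\gamma=0$, if this value is allowed), the origin is one. Otherwise, put $a=\|p\|^{-2}$ and $g(z)=\gamma f(z)+az^2$. The Cauchy--Schwarz inequality gives $J_p^\gamma(w)\ge g(\langle w,p\rangle)$. On $|z|<1/2$, the minimum of $g$ is attained at $\pm\tau$, where
\[
\tau=\frac{2\gamma}{4\gamma+a},\qquad g(\pm\tau)=\frac{\gamma a}{4\gamma+a}<\frac a4.
\]
Since $g\ge a/4$ elsewhere, $J_p^\gamma\ge g(\tau)$ on $\mathcal{H}$. At least one of the two vectors $w=\pm\tau p^*$ satisfies $\langle w,v\rangle\le0$, and for that vector $J_p^\gamma(w)=g(\tau)$.
\end{exa}

\section{Conclusions}

Under a linear representer theorem, adding an orthogonal component to the data vector cannot increase the optimal value. Together with Euler's limit, this observation reduces the characterization of \cite{DS12} to the single chain of inequalities (\ref{eq:key}). The proof is the same in every dimension from two on, finite or infinite. It allows both terms of the functional to take the value $+\infty$, and it requires neither of them to have bounded sublevel sets.

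\end{document}
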